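\documentclass[amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\phi}
\newcommand{\rd}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent{\em Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{Kinks of the $\phi^4$ model on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The massless $\phi^4$ model with negative potential on $S^1\times\R^3$ has classical vacua $\phi_n$ labeled by a winding number $n$. The existence of kinks between them, left open by Loran, is settled for flat and spherical geometries. Flat kinks between different winding numbers do not exist. Spherical kinks, with $\phi_m$ in an arbitrarily large core and $\phi_n$ at infinity, $m\ne n$, exist if and only if $m<n$. They can be made to pass through all the intermediate vacua with any prescribed signs. The same results hold in a potential well with Dirichlet boundary condition. There it is also shown that every bounded spherically symmetric solution tends to a vacuum $\pm\phi_n$, with a $1/r$ tail carried by $n$ tachyonic modes whose masses are proportional to $n$ to within eight percent.
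\end{abstract}
\maketitle

\section{Introduction}
The critical scalar theory with negative quartic potential has the Euclidean field equation
\be
\rd_t^2\p+\Delta\p+g\p^3=0,\qquad g>0,\quad x\in\R^3,
\label{eom}
\ee
whose best known solution is that of Fubini \cite{Fubini}. Loran \cite{Loran} studied Eq.(\ref{eom}) at temperature $T$ and in a well $0<t<\ell$. He found a tower of $x$-independent classical vacua $\p_n$, obtained a three dimensional effective action around each, and posed the problem of finding kinks that interpolate between them. The usual methods do not apply to this problem. The $\p_n$ are saddle points with different actions, so there is nothing to minimize. The equation is elliptic, so one cannot shoot from initial data.

In this paper we solve the problem in the two natural geometries. A {\em flat kink} from a vacuum $v$ to a vacuum $v'$ is a bounded solution that tends to $v$ as $x_1\to-\infty$ and to $v'$ as $x_1\to+\infty$, uniformly in the other variables. We say that {\em spherical kinks} lead from $v$ to $v'$ if, for all $\epsilon,\rho>0$, there is a smooth solution $\p(t,r)$, $r=|x|$, with
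\be
|\p-v|<\epsilon\quad\mbox{for } r\le\rho,\qquad \p\to v'\quad\mbox{uniformly in $t$ as } r\to\infty .
\label{def}
\ee
One cannot ask for $\p=v$ in the core, because solutions are real analytic \cite{Morrey}. We show that flat kinks never change the winding number, that spherical kinks cannot lower it, and that spherical kinks raise it from any $m$ to any $n>m$. The closest earlier results, on elliptic equations with constant friction \cite{FSV,BBV} and on small perturbations of lower dimensional solutions \cite{LiuWei}, are compared with ours in the last section.

Section \ref{D1} recalls the vacua and collects the one dimensional facts that we need. In section \ref{D4} we state the main theorem and derive the restrictions on kinks. In section \ref{far} we determine the large distance behavior of spherical solutions in the well. In section \ref{kink} the kinks are constructed, by applying the Borsuk--Ulam theorem to a theory with finitely many Kaluza-Klein modes and then removing the truncation. Section \ref{con} contains the conclusion and some open questions.

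\section{$D=1$ vacua and their fluctuations}\label{D1}
We rescale the field and the coordinates so that $g=1$, $1/T=2\pi$ and $\ell=\pi$, and call the rescaled field $u$. By odd reflection, solutions in the well are the same as thermal solutions that are {\em odd} in $t$. For functions of $t$ we write $\int f=\frac12\int_0^{2\pi}f\,dt$, $\la f,h\ra=\int fh$ and $\|f\|^2=\la f,f\ra$. Odd periodic functions are identified with their restrictions to $(0,\pi)$. They obey $\|f\|\le\|f'\|$ and $\sup f^2\le2\|f\|\|f'\|$. The one dimensional action is
\be
J(f)=\frac12\|f'\|^2-\frac14\int f^4 .
\ee

Let $s(\tau)={\rm sn}(\tau|-1)$, so that $s'^2=1-s^4$ and $s''=-2s^3$. The zeros of $s$ are the even multiples of $K=K(-1)\simeq1.311$, and the zeros of $s'$ are the odd multiples. The periodic solutions of $f''+f^3=0$ are the translates of \cite{Loran}
\be
\p_n(t)=\sqrt2\,\omega_n\,s(\omega_nt),\qquad \omega_n=\frac{2K}{\pi}\,n,\qquad n=0,1,2,\dots,
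\ee
and the odd ones are $\pm\p_n$. Their actions are
\be
S_n=J(\p_n)=\frac14\int\p_n^4=n^4S_1,\qquad S_1>0 .
\ee

Fluctuations around $\pm\p_n$ in the well are governed by $L_n=-\rd_t^2-3\p_n^2$ with Dirichlet boundary condition. This is a Lam\'e operator, and the special solutions used below are classical \cite{WW,GKLS}. For the Sturm argument in a more general setting see \cite{Afonso}.

\begin{lemma}\label{spec}
$L_n$ is invertible and has exactly $n$ negative eigenvalues $-\mu_1^2<\dots<-\mu_n^2$. For $n\ge1$,
\be
\sqrt3\,\omega_n=\mu_n<\dots<\mu_1<12^{1/4}\,\omega_n .
\label{mass}
\ee
\end{lemma}
\begin{pf}
The case $n=0$ is clear. For $n\ge1$, direct differentiation shows that, with $\tau=\omega_nt$, the functions
\be
s^2+3^{-1/2},\qquad s\sqrt{1+s^2},\qquad s'
\ee
solve $L_n\psi=\lambda\psi$ with $\lambda/\omega_n^2=-2\sqrt3,\ -3,\ 0$ respectively. The first is positive on $[0,\pi]$, so all Dirichlet eigenvalues exceed $-2\sqrt3\,\omega_n^2$. The second vanishes at both ends and has $n-1$ interior zeros, so it is the $n$-th eigenfunction. The third has $n$ zeros in $(0,\pi)$ and does not vanish at the ends. If the $(n+1)$-th eigenvalue were $\le0$, Sturm's theorems would place a zero of $s'$ inside each of the $n+1$ nodal intervals of its eigenfunction, which is impossible.
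\end{pf}
We denote the normalized eigenfunctions with negative eigenvalues by $\psi_1,\dots,\psi_n$.

We also need two ways of recognizing the numbers $S_n$, both in the spirit of the nodal variational principles of \cite{Nehari,BT}. Let ${\cal N}=\{f\in H_0^1(0,\pi):f\ne0,\ \int f^4=\|f'\|^2\}$.

\begin{lemma}\label{var}
(a) There is an $n$-dimensional subspace $F\subset H^1_0(0,\pi)$ on which $J\le S_n$.

(b) For each $m\ge1$ there is an odd map $q:{\cal N}\to\R^{m-1}$, continuous under uniform convergence, such that $q(f)=0$ implies $J(f)\ge S_m$.
\end{lemma}
\begin{pf}
(a) Let $F$ consist of the functions equal to $c_j\p_n$ on the $j$-th nodal interval of $\p_n$. For these, $J=\frac{S_n}{n}\sum_j(2c_j^2-c_j^4)\le S_n$.

(b) Put $I=\int f^4$, choose $t_j$ with $\int_0^{t_j}f^4dt=jI/m$, and set $q(f)=(f(t_1),\dots,f(t_{m-1}))$. If $t_j$ is not unique, $f$ vanishes on the whole interval of possible choices. Hence $q$ is well defined and odd. It is continuous because, under uniform convergence, any limit of admissible points $t_j$ is admissible.

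The minimum of $\|f'\|^2/(\int f^4)^{1/2}$ on $H_0^1(0,\pi)$ is attained at a nonnegative function, which must be a multiple of $\p_1$. So the minimum is $2\sqrt{S_1}$, and on an interval of length $l$ it is $2\sqrt{S_1}(\pi/l)^{3/2}$. If $q(f)=0$, we apply this to the $m$ intervals cut out by the $t_j$. Their lengths $l_j$ add up to $\pi$, so by convexity
\be
I=\|f'\|^2\ge2\sqrt{S_1I/m}\,\sum_{j=1}^m(\pi/l_j)^{3/2}\ge2m^2\sqrt{S_1I}.
\ee
Thus $J(f)=I/4\ge m^4S_1$.
\end{pf}

\section{$D=4$ $\phi^4$-model: which kinks are allowed}\label{D4}
A {\em radial solution} is a smooth solution on $S^1\times\R^3$ that depends only on $t$ and $r$,
\be
u_{rr}+\frac2r\,u_r=-u_{tt}-u^3 .
\label{rad}
\ee
We write $u(r)$ for the function $u(\cdot,r)$. Our main result is the following.

\begin{theorem}\label{main}
(i) On the circle and in the well, there is no flat kink between vacua with different winding numbers.

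(ii) If spherical kinks lead from a vacuum with winding number $m$ to one with winding number $n$, then $m\le n$. In the well, $m=n$ is possible only if the two vacua coincide.

(iii) Let $0\le m<n$, $\epsilon>0$, $\rho>0$ and $\Lambda>1$. There are disjoint intervals $[r_k,\Lambda r_k]\subset(\rho,\infty)$, $m<k<n$, in increasing order, with the following property. For every choice of signs $\sigma_m,\dots,\sigma_n$ there is a bounded odd radial solution with
\be
\begin{array}{ll}
|u-\sigma_m\p_m|<\epsilon&\mbox{for } r\le\rho,\\[2pt]
|u-\sigma_k\p_k|<\epsilon&\mbox{for } r_k\le r\le\Lambda r_k,\quad m<k<n,\\[2pt]
u\to\sigma_n\p_n&\mbox{uniformly as } r\to\infty .
\end{array}
\ee
In particular, spherical kinks lead from $\pm\p_m$ to $\p_n$ and to $-\p_n$, both on the circle and in the well.
\end{theorem}

We use the standard interior estimates for elliptic equations \cite{GT} throughout. They imply that bounded solutions have bounded derivatives, and that uniform convergence of bounded solutions implies convergence of their derivatives.

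To prove (i), let $\nabla_\perp=(\rd_2,\rd_3)$ and
\be
e(x)=\int\left(\frac12u_t^2+\frac12|\nabla_\perp u|^2-\frac12(\rd_1u)^2-\frac14u^4\right).
\ee
The field equation gives $\rd_1e=\nabla_\perp\cdot\int\rd_1u\,\nabla_\perp u$. Hence the averages of $e$ over transverse discs of radius $R$ at $x_1=X$ and $x_1=-X$ differ by $O(X/R)$. For a flat kink, $e$ tends uniformly to $S_m$ on one side and to $S_n$ on the other. Letting $R\to\infty$ and then $X\to\infty$ gives $S_m=S_n$, so $m=n$.

For radial solutions the corresponding quantity is monotone, since the term $2u_r/r$ acts as a friction, as in Coleman's treatment of the bounce \cite{Coleman}. From Eq.(\ref{rad}),
\be
E(r)=J(u(r))-\frac12\|u_r(r)\|^2,\qquad E'(r)=\frac2r\,\|u_r(r)\|^2\ge0 .
\label{E}
\ee
For the solutions in (\ref{def}), $E(\infty)=S_n$, while $E(0)\to S_m$ as $\epsilon\to0$. Therefore $m\le n$. The last assertion of (ii) is proved in section \ref{far}, and (iii) in section \ref{kink}.

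\section{Dirichlet boundary condition: the field at large distance}\label{far}
From now on all fields are odd in $t$. Let ${\cal X}$ be the space of smooth odd radial fields, with the topology of locally uniform convergence of $u$ and its first derivatives. For fixed $r$, $E(r)$ is a continuous even function on ${\cal X}$. We first show that a slowly varying solution is close to a vacuum. No bound on $u$ itself is assumed.

\begin{lemma}\label{shell}
Let $u_i$ be radial solutions with $E\le M$, let $r_i\to\infty$, and suppose that $\int_{r_i}^{r_i+b}\|\rd_ru_i\|^2dr\to0$ for some $b>0$. Then a subsequence of $u_i(t,r_i+y)$ converges with all derivatives to a vacuum $\pm\p_k$, uniformly for $y$ in compact subsets of $(0,b)$.
\end{lemma}
\begin{pf}
Let $\chi(y)$ be a cutoff function supported in $(0,b)$. Multiply Eq.(\ref{rad}) by $\chi^4u$, integrate, and use
\be
\|u_t\|^2=2E+\|u_r\|^2+\frac12\int u^4 .
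\label{ut}
\ee
The result is
\be
\frac12\int dr\,\chi^4\!\int u^4=2\int dr\,\chi^4\left(E+\|u_r\|^2\right)+\int dr\left(4\chi^3\chi'-\frac2r\chi^4\right)\la u,u_r\ra .
\ee
The last term is at most $C\|\chi u\|_{L^4(dt\,dr)}\|u_r\|_{L^2(dt\,dr)}$, with norms taken over the shell. So $\chi u_i$ is bounded in $L^4$, and by Eq.(\ref{ut}) $u_i$ is locally bounded in $H^1$ in the two variables $(t,y)$. It is then locally bounded in every $L^p$, $p<\infty$, and elliptic estimates bound all its derivatives. Any limit is independent of $y$ and solves $f''+f^3=0$.
\end{pf}

Near a vacuum $v=\pm\p_k$ we write $u=v+h$, $L=L_k$ and
\be
G=S_k-E,\qquad \eta^2=\|h_t\|^2+\|h_r\|^2,\qquad Q=3vh^2+h^3 .
\ee
The field equation and the expansion of $J$ give, for bounded $h$,
\be
h_{rr}+\frac2r\,h_r=Lh-Q,\qquad 2G=\|h_r\|^2-\la h,Lh\ra+O\!\left(\sup_t|h|\,\|h\|^2\right).
\label{hG}
\ee
There are $\delta_0,C>0$, depending only on $k$, such that if $r\ge2$ and $|h|\le\delta_0$ for radii in $[r-1,r+1]$, then
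\be
\eta(r)^2\le C\int_{r-1}^{r+1}\|u_r\|^2dr' .
\label{slave}
\ee
Indeed, $L$ is invertible and $\|Q\|\le C\delta_0\|h\|$, so the first equation in (\ref{hG}) gives $\|h_t\|\le C(\|u_{rr}\|+\|u_r\|)$. The function $\xi=u_r$ solves $\xi_{tt}+\xi_{rr}+\frac2r\xi_r+(3u^2-\frac{2}{r^2})\xi=0$, which has bounded coefficients. Interior estimates then bound $\xi$ and $\xi_r$ at radius $r$ by the $L^2$ norm of $\xi$ on the shell.

The next lemma is a form of equipartition: on a long shell, the mean of $\|u_r\|^2$ cannot be much smaller than $G$.

\begin{lemma}\label{equi}
For each $k$ there are $b,R,\delta>0$ such that every radial solution with $E\le S_k$ satisfies
\be
\int_r^{r+b}\|u_r\|^2dr'\ge\frac78\,b\,G(r+b)\qquad\mbox{whenever } r\ge R\mbox{ and }G(r)\le\delta .
\label{eq}
\ee
\end{lemma}
\begin{pf}
Fix a large $b$ and suppose that no $R,\delta$ work. Then there are solutions $u_i$ and radii $r_i\to\infty$ with $G_i(r_i)\to0$ and
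\be
D_i=\int_{r_i}^{r_i+b}\|\rd_ru_i\|^2dr<\frac78\,b\,G_i(r_i+b).
\label{contra}
\ee
Since $G_i$ is nonincreasing, $D_i\to0$. By Lemma \ref{shell}, a subsequence converges to a vacuum for $1\le y\le b-1$, where $y=r-r_i$. This vacuum has action $S_k$, so it is $\pm\p_k$. By Eq.(\ref{slave}), $\int_2^{b-2}\eta^2dy\le CD_i$ with $C$ independent of $b$.

Let $\chi(y)$ vanish outside $[2,b-2]$, equal $1$ on $[2+\sqrt b,\,b-2-\sqrt b]$, and be linear in between. Eliminate $\la h,Lh\ra$ between the two equations (\ref{hG}), multiply by $\chi$ and integrate by parts:
\be
2\int\chi\,G_i\,dy=2\int\chi\|h_r\|^2dy+\int\left(\chi'-\frac{2\chi}{r}\right)\la h,h_r\ra\,dy+o(D_i).
\ee
It follows that
\be
2(b-4-2\sqrt b)\,G_i(r_i+b)\le\left(2+Cb^{-1/2}+o(1)\right)D_i .
\ee
This contradicts (\ref{contra}) if $b$ was chosen large enough.
\end{pf}

Let $W_k\subset{\cal X}$ be the set of radial solutions with $\sup E=S_k$.

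\begin{lemma}\label{conv}
(a) Every radial solution with $E$ bounded above lies in some $W_k$.

(b) Every $u\in W_k$ converges to $\p_k$ or to $-\p_k$ as $r\to\infty$, and $G=O(r^{-3/2})$. The convergence is uniform in $t$, and uniform for $u$ in any compact subset of $W_k$.
\end{lemma}
\begin{pf}
(a) By Eq.(\ref{E}), $\int^\infty r^{-1}\|u_r\|^2dr<\infty$. Hence $\int_{r_i}^{r_i+1}\|u_r\|^2dr\to0$ along some sequence $r_i\to\infty$. Lemma \ref{shell} shows that the limit of $E$ is one of the $S_k$.

(b) Let ${\cal C}\subset W_k$ be compact. By Dini's theorem $G(r)\to0$ uniformly on ${\cal C}$, so Eq.(\ref{eq}) holds on ${\cal C}$ for all $r$ beyond some fixed radius. Together with Eq.(\ref{E}) it gives, for large $r$,
\be
G(r)\ge\left(1+\frac{7b}{4(r+b)}\right)G(r+b)\ge\left(1+\frac br\right)^{3/2}G(r+b).
\ee
Iterating and using monotonicity, $G(r)\le Cr^{-3/2}$ uniformly on ${\cal C}$. Therefore
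\be
\int_{r-1}^{r+1}\|u_r\|^2dr'\le\frac{r+1}{2}\,G(r-1)\le Cr^{-1/2}.
\label{small}
\ee
Lemma \ref{shell} now applies to arbitrary sequences $u_i\in{\cal C}$ and $r_i\to\infty$. Thus the distance of $u(r)$ from $\{\p_k,-\p_k\}$ tends to zero uniformly on ${\cal C}$. By continuity in $r$, the sign cannot change beyond a fixed radius.
\end{pf}

This completes the proof of Theorem \ref{main}(ii). If spherical kinks led from $\p_n$ to $-\p_n$ in the well, $n\ge1$, a sequence of them would converge in ${\cal X}$ to $\p_n$. Together with $\p_n$ they would form a compact subset of $W_n$, on which the convergence at infinity is not uniform.

The approach to the vacuum can be described precisely.

\begin{theorem}\label{tail}
Let $u$ be an odd radial solution with $E$ bounded above, for example a bounded one. Then there are an integer $n\ge0$, a sign and real constants $A_j,\delta_j$ such that, uniformly in $t$,
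\be
u(t,r)=\pm\p_n(t)+\frac1r\sum_{j=1}^nA_j\sin(\mu_jr+\delta_j)\,\psi_j(t)+O(r^{-2}).
\label{asy}
\ee
\end{theorem}
\begin{pf}
By Lemma \ref{conv} and Eqs.(\ref{slave}) and (\ref{small}), $u\to v=\pm\p_n$ and $\eta=O(r^{-1/4})$. Split $h=h_-+h_+$ into its components in the negative and positive spectral subspaces of $L$, and define $\eta_\pm$ accordingly. The function $w=rh$ obeys $w''=Lw-rQ$, with $\|Q\|\le C\eta^2$. Let $B=L^{1/2}\ge\nu>0$ on the positive subspace. Since $w_+$ grows at most linearly,
\be
w_+(r)=e^{-B(r-r_0)}c+\frac12\int_{r_0}^\infty B^{-1}e^{-B|r-r'|}\,r'Q_+(r')\,dr'
\ee
for some $c\in L^2$. Hence $\eta=O(r^{-\alpha})$ with $\alpha>0$ implies $\eta_+=O(r^{-2\alpha})$. On the negative subspace the quadratic form in (\ref{hG}) is positive definite, so it also implies
\be
\eta^2\le CG+O(r^{-3\alpha}).
\label{boot}
\ee
Starting from $\alpha=1/4$ and using $G=O(r^{-3/2})$, three applications give $\eta=O(r^{-3/4})$. Next, Eqs.(\ref{E}) and (\ref{hG}) give
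\be
\frac{d}{dr}\left(r^2G+r\la h,h_r\ra+\frac12\|h\|^2\right)=O(r\eta^3)=O(r^{-5/4}).
\ee
So $G=O(r^{-2})$. By Eq.(\ref{boot}), $\eta=O(r^{-1})$, and then $\eta_+=O(r^{-2})$.

The components $w_j=\la w,\psi_j\ra$ and their derivatives are therefore bounded, and
\be
w_j''+\mu_j^2w_j=-\frac3r\sum_{k,l=1}^n\la v\psi_k\psi_l,\psi_j\ra\,w_kw_l+O(r^{-2}).
\ee
Put $z_j=e^{-i\mu_jr}(w_j'+i\mu_jw_j)$. Up to $O(r^{-2})$, $z_j'$ is a finite sum of terms $r^{-1}e^{i\kappa r}P(z,\bar z)$, where $P$ is quadratic and $\kappa=\pm\mu_k\pm\mu_l-\mu_j$. By Eq.(\ref{mass}), $\mu_1<2\mu_n$, so no $\kappa$ vanishes. One integration by parts, using $z'=O(r^{-1})$, gives $z_j=z_j(\infty)+O(r^{-1})$. This is Eq.(\ref{asy}).
\end{pf}

\section{Construction of the kinks}\label{kink}
Let $P_N$ be the orthogonal projection onto $V_N={\rm span}\{\sin t,\dots,\sin Nt\}$, and let $P_\infty=1$. The theory truncated to $N$ Kaluza-Klein modes is
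\be
u_{rr}+\frac2r\,u_r=-u_{tt}-P_N(u^3),\qquad u(r)\in V_N .
\label{gal}
\ee
Equation (\ref{E}) remains valid for it. For finite $N$ this is an ordinary differential equation $u''+\frac2ru'=\Phi(u)$. The initial conditions $u(0)=f\in V_N$, $u_r(0)=0$ turn it into
\be
u(r)=f+\int_0^r r'\left(1-\frac{r'}{r}\right)\Phi(u(r'))\,dr',
\ee
which has a unique local solution $u_f$. This solution is global, because $\frac12\|u_r\|^2-J(u)$ is nonincreasing and $-J\to+\infty$ at infinity in $V_N$. The map $f\mapsto u_f$ from $V_N$ to ${\cal X}$ is odd and continuous.

Although Eq.(\ref{eom}) is critical in four dimensions, the monotonicity of $E$ gives bounds that do not depend on $N$.

\begin{lemma}\label{apriori}
Let $u$ solve Eq.(\ref{gal}) with $N\le\infty$. Suppose that $f=u(0)$ satisfies $\int f^4\le\|f'\|^2$ and that $E(R+1)\le M$. Then every derivative of $u$ is bounded on $r\le R$ by a constant that depends only on $R$, $M$ and the order of the derivative.
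\end{lemma}
\begin{pf}
We have $\frac14\|f'\|^2\le J(f)=E(0)\le M$. By Eq.(\ref{E}), $\int_0^{R+1}\|u_r\|^2dr\le(R+1)M/2$. These two bounds control $\|u(r)\|$ for $r\le R+1$. Inserting $\int u^4\le2\|u\|^3\|u_t\|\le\|u\|^6+\|u_t\|^2$ into Eq.(\ref{ut}) gives
\be
\|u_t\|^2\le4M+2\|u_r\|^2+\|u\|^6 .
\ee
So $u$ is bounded in $H^1$ of the {\em two dimensional} rectangle $(0,\pi)\times(0,R+1)$, with measure $dt\,dr$. It is therefore bounded in $L^p(dt\,dr)$, and hence in $L^p(r^2dt\,dr)$, for every $p<\infty$.

Now regard (\ref{gal}) as the equation $u_{tt}+\Delta u=-P_N(u^3)$ on $S^1$ times a ball in $\R^3$. The operator $P_N$ is a contraction in each $H^k$ of such a domain. Since $u^3$ is bounded in $L^2$, $u$ is bounded in $H^2$ on a smaller ball. Then $\nabla u$ is bounded in $L^4$, so $u^3$ is bounded in $H^1$ and $u$ in $H^3$. In four dimensions $H^k$ is an algebra for $k\ge3$, and all higher bounds follow by induction.
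\end{pf}

Let $\Sigma$ be either ${\cal N}$ or a sphere $\Sigma_a=\{f\in H^1_0:\|f'\|=a\}$, with $a>0$ so small that $\int f^4\le\|f'\|^2$ on it. In both cases $\Sigma$ is closed, symmetric and bounded away from $0$, and $J>0$ on $\Sigma$. Radial projection identifies $\Sigma\cap V_N$ with the sphere $S^{N-1}$. For $n\ge1$ define
\be
Z_n(\Sigma)=\{\mbox{odd radial solutions of Eq.(\ref{rad}) with } u(0)\in\Sigma\mbox{ and } E\le S_n\mbox{ for all } r\}.
\ee
By Lemma \ref{apriori} this is a compact subset of ${\cal X}$. The key fact is that one can impose $n-1$ arbitrary odd conditions on its elements.

\begin{lemma}\label{BU}
Every continuous odd map $\Gamma:\{u\in{\cal X}:u(0)\in\Sigma\}\to\R^{n-1}$ has a zero in $Z_n(\Sigma)$.
\end{lemma}
\begin{pf}
Take $F$ from Lemma \ref{var}(a) and put $F_N=P_NF$. Since $F$ is finite dimensional, there are $\theta_N\to1$ with $\int(P_Nf)^4\ge\theta_N\int f^4$ for all $f\in F$. So for large $N$ the space $F_N$ has dimension $n$, and
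\be
J(P_Nf)\le\frac12\|f'\|^2-\frac{\theta_N}{4}\int f^4=\theta_N^{-1}J(\theta_N^{1/2}f)\le\theta_N^{-1}S_n,\qquad f\in F.
\ee
Let $\Pi_N$ be the projection of $V_N$ onto the orthogonal complement of $F_N$. Evaluate the truncated solution at radius $r=N$ and consider
\be
f\mapsto\left(\Pi_Nu_f(N),\ \Gamma(u_f)\right)\in\R^{N-n}\times\R^{n-1}.
\ee
This is a continuous odd map from $\Sigma\cap V_N\cong S^{N-1}$ to $\R^{N-1}$. By the Borsuk--Ulam theorem it has a zero. The corresponding solution $u_N$ has $\Gamma(u_N)=0$ and $u_N(N)\in F_N$. Hence, for $r\le N$,
\be
E(r)\le E(N)\le J(u_N(N))\le\theta_N^{-1}S_n .
\ee
By Lemma \ref{apriori}, a subsequence of $u_N$ converges locally with all derivatives. The limit solves Eq.(\ref{rad}), lies in $Z_n(\Sigma)$ and is a zero of $\Gamma$.
\end{pf}

We now prove Theorem \ref{main}(iii). We may assume that $\epsilon<\max\p_1$. Put $k_0=\max(m,1)$. We shall spend $k_0-1$ conditions on the core and $n-k_0$ conditions on the vacua outside it.

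\medskip\noindent{\em The core for $m\ge1$.} Take $\Sigma={\cal N}$, take $q$ from Lemma \ref{var}(b), and let
\be
Y=\{u\in Z_n({\cal N}):q(u(0))=0\}.
\ee
This set is compact, and $E(0)\ge S_m$ on it. By Lemma \ref{conv}(a), $Y\subset W_m\cup\dots\cup W_n$. If $u\in Y\cap W_m$, then $E$ is constant, so $u_r=0$ and $u=\pm\p_m$.

\medskip\noindent{\em The core for $m=0$.} Take $\Sigma=\Sigma_a$ and $Y=Z_n(\Sigma_a)$, with no condition $q$. Here $E(0)>0$, so $Y\subset W_1\cup\dots\cup W_n$. We choose $a$ so small that every $u\in Y$ satisfies $|u|<\epsilon$ for $r\le\rho$. If this were impossible, Lemma \ref{apriori} would give, as $a\to0$, a nonzero radial solution with $u(0)=0$. Solutions are real analytic \cite{Morrey}, so near the axis $u=\sum_jc_j(t)r^{2j}$. Equation (\ref{rad}) expresses $(2j+2)(2j+3)c_{j+1}$ as $-c_j''$ plus a homogeneous cubic polynomial in $c_0,\dots,c_j$. Thus $c_0=0$ forces $u\equiv0$, a contradiction.

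\medskip\noindent{\em The intermediate vacua.} For $k_0\le k<n$ and a compact interval $I_k$ of radii, define
\be
\gamma_k(u)=\Big(\epsilon-\max_{t,\ r\in I_k}|u-\p_k|\Big)_+-\Big(\epsilon-\max_{t,\ r\in I_k}|u+\p_k|\Big)_+,
\ee
where $(\cdot)_+$ is the positive part. This function is continuous and odd on ${\cal X}$, and at most one of its two terms is nonzero. So for $\sigma=\pm1$, $\sigma\gamma_k(u)>0$ means exactly that $|u-\sigma\p_k|<\epsilon$ on the shell $I_k$.

We choose the $I_k$ successively so that the compact sets
\be
{\cal C}_k=\{u\in Y:\ \sup E\le S_k,\ \ \gamma_j(u)=0\mbox{ for }k_0\le j<k\}
\ee
satisfy ${\cal C}_k\subset W_k$ for $k_0\le k\le n$. This holds for $k=k_0$. Suppose that it holds for some $k<n$. If $k=m\ge1$, take $I_m=[0,\rho]$. Otherwise use the uniform convergence in Lemma \ref{conv}(b) to place $I_k=[r_k,\Lambda r_k]$ beyond $\rho$ and the previous intervals, and so far out that every element of ${\cal C}_k$ is within less than $\epsilon$ of $\p_k$ or $-\p_k$ there. In both cases $\gamma_k$ has no zero on ${\cal C}_k$. An element of ${\cal C}_{k+1}$ with $\sup E\le S_k$ would be such a zero. Hence ${\cal C}_{k+1}\subset W_{k+1}$.

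\medskip\noindent{\em The vacuum at infinity.} Let $\bar S=(S_{n-1}+S_n)/2$. By Dini's theorem there is a radius $r_n$ with $E(r_n)>\bar S$ on ${\cal C}_n$. The set ${\cal C}'=\{u\in Y:E(r_n)\ge\bar S\}$ is compact and is contained in $W_n$. By Lemma \ref{conv}(b) there is a radius $r_*$ such that, for every $u\in{\cal C}'$, the number $\la u(r_*),\p_n\ra$ is nonzero and has the sign $\sigma$ of the limit $\sigma\p_n$ of $u$. Define the continuous odd function
\be
\gamma_n(u)=\left(E(r_n)-\bar S\right)_+\la u(r_*),\p_n\ra .
\ee
It has no zero on ${\cal C}_n$. Moreover, if $u\in Y$ and $\sigma\gamma_n(u)>0$, then $u\to\sigma\p_n$.

\medskip\noindent{\em The signs.} By construction, $\gamma_{k_0},\dots,\gamma_n$ have no common zero on $Y$. Given the signs $\sigma_k$, apply Lemma \ref{BU} to
\be
\Gamma(u)=\Big(q(u(0)),\ \big(\sigma_k\gamma_k(u)-\sigma_n\gamma_n(u)\big)_{k_0\le k<n}\Big),
\ee
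which has $(k_0-1)+(n-k_0)=n-1$ components. We obtain $u\in Y$ for which all the numbers $\sigma_k\gamma_k(u)$ are equal. They cannot all vanish. After replacing $u$ by $-u$ if necessary, they are all positive. This $u$ has the required behavior in the core, on each shell and at infinity. It is bounded because it is smooth and converges uniformly at infinity. Theorem \ref{main} is proved.

\section{Conclusion}\label{con}
The classical vacua of the massless $\p^4$ model on a circle are joined by kinks, and the kinks order them by winding number. A flat wall cannot separate two different winding numbers. A spherical bubble of $\p_m$ can be embedded in $\p_n$, $m\ne n$, exactly when $m<n$, and such bubbles can be nested with arbitrary signs. These are smooth solutions of the full four dimensional equation.

The kinks also test the effective action of \cite{Loran}. There the fluctuation was taken to be constant in $t$, and the tachyonic mass $m_n\simeq8.6\,nT$ was found. The constant function is not an eigenfunction of the fluctuation operator for $n\ge1$. Theorem \ref{tail} shows that the long range field of a kink is carried by the $n$ modes $\psi_j$. Restoring units, $\omega_n=4KnT$, and Eq.(\ref{mass}) gives
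\be
9.08\,nT<\mu_j<9.77\,nT,\qquad j=1,\dots,n,
\ee
with $T$ replaced by $1/(2\ell)$ in the well. The Kaluza-Klein-like growth of the mass with $n$ thus persists, with a multiplet of $n$ nearly degenerate fields in place of a single zero mode.

Connections between cross-sectional solutions of elliptic equations in a cylinder have been studied for {\em constant} friction, that is, for travelling waves. Fiedler, Scheel and Vishik \cite{FSV} treated dissipative nonlinearities by Galerkin truncation and the Conley index, and our use of a truncation follows theirs. Bakker, van den Berg and Vandervorst \cite{BBV} developed a Floer homology that covers the present nonlinearity. They proved that every nondegenerate cross-sectional solution is one end of some wave, without prescribing the other end. In Eq.(\ref{rad}) the friction is singular on the axis and vanishes at infinity, where the vacua have oscillating modes, and Theorem \ref{main} prescribes both ends and the vacua in between.

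Radial solutions close to a lower dimensional solution, with a Helmholtz tail, were constructed perturbatively by Liu and Wei \cite{LiuWei}. Such tails for scalar radial equations are analyzed in \cite{MMP}. For ordinary differential equations with friction of order $1/r$ and a nonconvex potential, Cabot, Engler and Gadat \cite{CEG} proved convergence in the mean, and analyzed convergence itself for one degree of freedom. The first step of Lemma \ref{conv} parallels their argument. The way in which the signs are prescribed in section \ref{kink} is that of Ky Fan's extension of the Borsuk--Ulam theorem \cite{Fan}.

Several questions remain. We have not determined the amplitudes $A_j$, which may vanish for special solutions, nor whether the intermediate shells can be removed when $n>m+1$. Theorem \ref{tail} does not cover thermal solutions that are not odd in $t$, for which translations in $t$ give a zero mode. Finally, the inequality $m\le n$ was derived from spherical symmetry, and it would be interesting to know whether a bubble without this symmetry can enclose a higher winding number.

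\end{document}
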